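\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{theointro}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\PSL}{\mathrm{PSL}_2(\C)}

\title[Ribbon concordance and $L^2$-torsion]{Ribbon concordance and the $L^2$-torsion of fibered and alternating links}
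\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the simplicial volume cannot decrease along a ribbon concordance that starts from a fibered link or from a non-split alternating, positive or homogeneous link. For knots, the same then holds for the $L^2$-torsion. This answers a question of Gordon for these links, with no assumption on the other end of the concordance. We also prove the inequality for ribbon cobordisms that start from a fibered $3$-manifold.
\end{abstract}

\maketitle

\section{Introduction}

A good test for a measure of complexity of knots is to ask ``does it respect ribbon concordance?''. Write $L_0\leqslant L_1$ if there is a concordance from $L_0$ to $L_1$ without local maxima. C.~Gordon introduced this relation in \cite{Go}, and I.~Agol proved that it is a partial order on knots \cite{Ag}. The genus passes the test, by a theorem of I.~Zemke \cite{Ze}. Gordon asked in \cite[Section 6]{Go} whether the simplicial volume does:
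\[
\text{does } K_0\leqslant K_1 \text{ imply } \vol(M_{K_0})\leqslant \vol(M_{K_1})\,?
\]
Here $M_K$ is the exterior of $K$, and $\vol$ is the sum of the volumes of the hyperbolic pieces. By the theorem of W.~L\"uck and T.~Schick \cite{LS}, this is also a question on the value at $t=1$ of the $L^2$-Alexander torsion of \cite{DFL}.

The best result we know of is due to Agol and Q.~Ren \cite{AR}, who answer the question positively when both knots are fibered. A weaker volume inequality between fibered knots was obtained by J.~Baldwin, J.~Hanselman and S.~Sivek \cite{BHS}. Both works rely on the monodromies of the two knots. In this article we make no assumption on the larger link, and we allow the smaller one to be
\begin{itemize}
\item any fibered link,
\item any non-split alternating link,
\item any non-split positive link, or more generally homogeneous link.
\end{itemize}
Each of these links bounds a connected Seifert surface whose Seifert matrix has non-zero determinant and whose complement has a free fundamental group. This is all we need.

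\begin{maintheo}[Theorem \ref{thm main}]
Let $L_0$ be a link with a connected Seifert surface $\Sigma$ such that the Seifert matrix of $\Sigma$ has non-zero determinant and $\pi_1(S^3\setminus\Sigma)$ is free, or more generally residually torsion-free nilpotent. Then every link $L_1$ with $L_0\leqslant L_1$ satisfies
\[
\vol(M_{L_0})\leqslant \vol(M_{L_1}).
\]
For knots, this says that the $L^2$-torsions satisfy $T^{(2)}(M_{L_0})\leqslant T^{(2)}(M_{L_1})$.
\end{maintheo}

The Main Theorem is a special case of an inequality for ribbon cobordisms of $3$-manifolds. Let $\cH$ be the smallest class of groups that contains the free groups and is closed under directed unions and under extensions with quotient $\Z$.

\begin{theointro}[Theorem \ref{thm cobordism} and Proposition \ref{prop link group}]
\
\begin{enumerate}
\item Let $M$ be a compact connected oriented irreducible $3$-manifold with empty or toroidal boundary, such that $\pi_1(M)\in\cH$ (for instance, $M$ is fibered). If there is a ribbon cobordism from $M$ to $M'$, then $\vol(M)\leqslant\vol(M')$.
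\item The group of a link $L_0$ as in the Main Theorem belongs to $\cH$.
\end{enumerate}
\end{theointro}

Our strategy bears some resemblance to the one of F.~Ben Aribi in \cite{BA}, where $L^2$-Alexander torsions of links are computed by cutting and gluing. Two principles are at work in our proof. First, a direction of infinite order makes an interface negligible. Second, a Mayer--Vietoris argument transfers acyclicity from the pieces to their union. We apply the first principle to an $\ell^1$-seminorm that takes all possible handle attachments into account at once. This allows us to replace a space by an infinite cyclic cover, and to repeat the operation until the fundamental group is free. We apply the second principle, with Malcev--Neumann series in place of $\ell^2$ coefficients, to show that this process ends for the links above. It remains to observe that a generic representation of a free group in $\PSL$ extends over the handles.

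Several ideas come from earlier work. Extending representations over the handles of a ribbon concordance goes back to Gordon, who used the theorem of Gerstenhaber and Rothaus \cite{GR} for compact groups; see also \cite{Ag,DLVW}. Long cyclic covers are used in \cite{AR}. The division ring of Section \ref{sec series} is that of Eizenbud and Lichtman \cite{EL}. The use of such series to control the kernels of maps to nilpotent groups follows Kielak \cite{Ki}, Okun and Schreve \cite{OS}, and Fisher and S\'anchez-Peralta \cite{FS}. The study of the commutator subgroup of an alternating knot through nilpotent quotients of its layers goes back to Mayland and Murasugi \cite{M2}.

We do not answer Gordon's question for an arbitrary smaller knot. For example, the Main Theorem says nothing when $K_0$ is a non-trivial knot with trivial Alexander polynomial; see Remark \ref{rem limit}.

Section \ref{sec prelim} collects the background material. Section \ref{sec first} introduces the seminorm and proves its basic formulas. Section \ref{sec cobordism} deals with ribbon cobordisms, and Section \ref{sec links} with link exteriors and the Main Theorem.

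\section{Preliminaries}\label{sec prelim}

\subsection{Links and ribbon cobordisms}

Links are oriented. We write $M_L$ for the exterior of a link $L\subset S^3$ and $G_L$ for its fundamental group. A \emph{ribbon concordance} from $L_0$ to $L_1$ is a disjoint union of smooth annuli in $S^3\times[0,1]$, each joining a component of $L_0\times\{0\}$ to a component of $L_1\times\{1\}$, on which the height is a Morse function without local maxima.

\begin{definition}
Let $M$ and $M'$ be compact connected oriented $3$-manifolds with empty or toroidal boundary. A \emph{ribbon cobordism} from $M$ to $M'$ is an oriented $4$-manifold $W$, obtained from $M\times[0,1]$ by attaching $1$-handles and $2$-handles to the interior of $M\times\{1\}$, such that
\[
\partial W=-M\cup(\partial M\times[0,1])\cup M'
\qquad\text{and}\qquad H_2(W,M;\Q)=0.
\]
\end{definition}

This includes the ribbon rational homology cobordisms of \cite{DLVW}. The exterior $W$ of a ribbon concordance is a ribbon cobordism from $M_{L_0}$ to $M_{L_1}$: minima give $1$-handles, saddles give $2$-handles, and $H_*(W,M_{L_0})=0$ by Alexander duality (see \cite[Section 3]{Go}).

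Let $\Sigma$ be a connected Seifert surface of $L$. We write $N_\Sigma$ for $M_L$ cut along $\Sigma$, and $\Sigma^\pm\subset\partial N_\Sigma$ for the two copies of $\Sigma$. In suitable bases, the two maps $H_1(\Sigma^\pm)\to H_1(N_\Sigma)$ are given by the Seifert matrix and its transpose.

\begin{definition}
A connected Seifert surface $\Sigma$ is \emph{regular} if its Seifert matrix has non-zero determinant and $\pi_1(N_\Sigma)$ is residually torsion-free nilpotent.
\end{definition}

\begin{example}\label{ex regular}
Free groups are residually torsion-free nilpotent, by a theorem of Magnus. Hence the fiber of a fibered link is regular.

If $\Sigma$ is obtained by Seifert's algorithm from a connected diagram, then $N_\Sigma$ is a handlebody. If the diagram is homogeneous, then the Conway polynomial has degree $b_1(\Sigma)$ by \cite{Cr}, which means that the Seifert matrix has non-zero determinant. Thus $\Sigma$ is regular. Alternating diagrams and positive diagrams are homogeneous.
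\end{example}

\subsection{Simplicial volume and $L^2$-torsion}

Chains are singular chains with real coefficients, and $\|\cdot\|$ is the $\ell^1$-norm. The simplicial volume $\|M\|$ is the infimum of the norms of the relative fundamental cycles of $M$. We set $\vol(M)=v_3\|M\|$, where $v_3$ is the volume of the regular ideal tetrahedron. We need three classical facts.

\begin{proposition}\label{prop classical}
Let $M$ be a compact connected oriented $3$-manifold with empty or toroidal boundary.
\begin{enumerate}
\item For every $\varepsilon>0$, there is a relative fundamental cycle $z$ of $M$ with $\|z\|\leqslant\|M\|+\varepsilon$ and $\|\partial z\|\leqslant\varepsilon$ \cite{Gr,Th}.
\item There is a constant $\kappa$ such that every null-homologous $2$-cycle $a$ in $S^1\times S^1\times[0,1]$ bounds a chain of norm at most $\kappa\|a\|$ \cite{MM}.
\item If $M$ is irreducible, then by Geometrization it splits along incompressible tori into Seifert pieces and hyperbolic pieces. Seifert pieces have simplicial volume zero, and $\vol(M)$ is the sum of the volumes of the hyperbolic pieces \cite{Gr,So,Th}.
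\end{enumerate}
\end{proposition}

With the normalisation of \cite{BA}, the theorem of L\"uck and Schick \cite{LS} states that the $L^2$-torsion of a knot exterior is
\begin{equation}\label{eq LS}
T^{(2)}(M_K)=\exp\left(\frac{\vol(M_K)}{6\pi}\right).
\end{equation}

\subsection{Volume cochains}

Let $E$ be a flat bundle over a CW-complex $X$, with fiber $\HH^3$ and structure group $\PSL$. Let $s$ be a section of $E$, not assumed to be continuous. Over a singular $3$-simplex $\sigma$ the bundle is trivial, so the values of $s$ at the vertices give four points of $\HH^3$, up to a common isometry. Let $\omega_{E,s}(\sigma)$ be the signed volume of the geodesic simplex that they span. Then $\omega_{E,s}$ is a cocycle, and it is bounded by $v_3$.

When $X$ is connected, $(E,s)$ amounts to a homomorphism $\rho\colon\pi_1(X)\to\PSL$ and a $\rho$-equivariant map of sets $\widetilde X\to\HH^3$.

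Let $P$ be a compact core, with horospherical boundary, of an oriented complete hyperbolic $3$-manifold of finite volume. The holonomy and the developing map define such a pair over $P$. We write $\omega_P$ for its cocycle.

\begin{lemma}\label{lem cusp}
Every relative fundamental cycle $z$ of $P$ satisfies
\[
|\omega_P(z)-\vol(P)|\leqslant\frac{\pi}{2}\|\partial z\|,
\]
where $\vol(P)$ is the volume of the complete manifold.
\end{lemma}

\begin{proof}
Let $\widehat P$ be the complete manifold and $U$ the union of its closed cusps. In upper half-space coordinates $(x,y,h)$, the $2$-form $\alpha=-dx\wedge dy/2h^2$ descends to $U$. It is a primitive of the volume form and has pointwise norm $1/2$.

By Stokes' formula, the number $\int_y d\vol-\int_{\partial y}\alpha$ depends only on the class of a smooth relative cycle $y$ in $H_3(\widehat P,U)$. On the fundamental class it equals $\vol(P)$. Horoballs are convex, so the straightening $y$ of $z$ represents this class. Finally $\int_y d\vol=\omega_P(z)$, and geodesic triangles have area at most $\pi$.
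\end{proof}

\subsection{The class $\cH$}

\begin{definition}
We denote by $\cH$ the smallest class of groups such that:
\begin{enumerate}
\item[(H1)] free groups belong to $\cH$;
\item[(H2)] a directed union of groups of $\cH$ belongs to $\cH$;
\item[(H3)] if $N$ is a normal subgroup of $G$, with $N\in\cH$ and $G/N\cong\Z$, then $G\in\cH$.
\end{enumerate}
\end{definition}

A finitely generated torsion-free nilpotent group has a subnormal series with infinite cyclic quotients. Hence $G\in\cH$ as soon as $G$ maps onto such a group with a locally free kernel.

\begin{example}
A closed orientable surface group of positive genus maps onto $\Z$ with a free kernel. Therefore the fundamental group of every orientable surface bundle over the circle belongs to $\cH$.
\end{example}

\section{First formulas}\label{sec first}

\subsection{Independent extensions}

\begin{definition}
Let $X$ be a CW-complex. An \emph{independent extension} of $X$ is a CW-complex $X'$ obtained from $X$ by attaching cells of dimension at most $2$, such that $H_2(X',X;\Q)=0$. For a $3$-chain $c$ in $X$ we set
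\[
|c|_X=\inf\,\|c+\partial b\|,
\]
where the infimum runs over all independent extensions $X'$ of $X$ and all $4$-chains $b$ in $X'$.
\end{definition}

The chain $c$ need not be a cycle. Clearly $|\lambda c|_X=|\lambda|\,|c|_X$ for $\lambda\in\R$.

Independence means that the second cellular boundary map of $(X',X)$ is injective. It is therefore inherited by every subcomplex of $X'$ that contains $X$. As chains have compact support, the infimum can be restricted to extensions with finitely many new cells.

\begin{proposition}\label{prop functorial}
Let $c$ be a $3$-chain in $X$.
\begin{enumerate}
\item If $f\colon X\to Y$ is cellular, then $|f_*c|_Y\leqslant|c|_X$.
\item If $X$ is connected, then $|c|_X$ is the infimum of the numbers $|c|_{X_0}$, where $X_0$ runs over the finite connected subcomplexes that carry $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $X'$ is an independent extension of $X$, then $Y\cup_f X'$ is one of $Y$, since the relative cellular chain complex is unchanged. Pushing chains forward does not increase their norm. This gives (1), and one inequality in (2).

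Conversely, given $X'$ and $b$, choose a finite subcomplex $X_1\subset X'$ that carries $b$ and $c$. Choose a finite connected subcomplex $X_0\subset X$ that contains $X_1\cap X$. Then $X_0\cup X_1$ is an independent extension of $X_0$, and $|c|_{X_0}\leqslant\|c+\partial b\|$.
\end{proof}

\subsection{Cutting along an infinite cyclic cover}

The next formula says that, in a long piece of an infinite cyclic cover, the two ends are negligible.

\begin{proposition}[Cutting formula]\label{prop cutting}
Let $\widetilde X\to X$ be a connected infinite cyclic cover, and $\tau$ a generator of its deck group. Let $c$ be a $3$-chain in $X$, let $\tilde c$ be obtained by lifting each simplex of $c$, and let $\tilde c_n=\sum_{i=0}^{n-1}\tau^i\tilde c$. Then
\[
\limsup_{n\to\infty}\frac{|\tilde c_n|_{\widetilde X}}{n}\leqslant|c|_X.
\]
\end{proposition}

\begin{proof}
Let $X'$ be an independent extension of $X$ with finitely many new cells, let $b$ be a $4$-chain in $X'$, and let $a=c+\partial b$. Let $\phi\in H^1(X;\Z)$ be the class of the cover. The group $H^2(X',X;\Z)$ is finite, so there is $m\geqslant1$ such that $m\phi$ extends to a class on $X'$. Let $\widehat X'\to X'$ be the corresponding $\Z$-cover, possibly disconnected, with deck transformation $\sigma$.

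The preimage $\widehat X$ of $X$ is the disjoint union of $m$ copies $\widetilde X,\sigma\widetilde X,\ldots,\sigma^{m-1}\widetilde X$ of $\widetilde X$, and $\sigma^m$ acts on $\widetilde X$ as $\tau$. Let $f\colon\widehat X\to\widetilde X$ be the map that equals $\sigma^{-j}$ on $\sigma^j\widetilde X$, for $0\leqslant j<m$. Then
\[
f_*\Big(\sum_{i=0}^{mn-1}\sigma^i\tilde c\Big)=m\,\tilde c_n.
\]

The second boundary map of $(\widehat X',\widehat X)$ is a matrix over $\Q[\sigma^{\pm1}]$ that becomes injective at $\sigma=1$. It thus has a non-zero maximal minor and is injective. Hence $\widehat X'$ is an independent extension of $\widehat X$.

Lift $a$ and $b$, simplex by simplex, to chains $\hat a$ and $\hat b$ in $\widehat X'$. The chain $\tilde c+\partial\hat b-\hat a$ projects to zero in $X'$, so it equals $(1-\sigma)e$ for some chain $e$. Summing translates, we obtain
\[
\sum_{i=0}^{mn-1}\sigma^i\tilde c+\partial\Big(\sum_{i=0}^{mn-1}\sigma^i\hat b\Big)
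=\sum_{i=0}^{mn-1}\sigma^i\hat a+(1-\sigma^{mn})e.
\]
By Proposition \ref{prop functorial} (1), it follows that $m|\tilde c_n|_{\widetilde X}\leqslant mn\|a\|+2\|e\|$. Divide by $mn$, let $n$ tend to infinity, and take the infimum over $X'$ and $b$.
\end{proof}

\subsection{Free fundamental groups}

\begin{proposition}\label{prop free}
Let $X$ be a connected CW-complex with free fundamental group. For every flat $\HH^3$-bundle $E$ over $X$, every section $s$ and every $3$-chain $c$,
\[
|\omega_{E,s}(c)|\leqslant v_3\,|c|_X.
\]
\end{proposition}

\begin{proof}
Let $F=\pi_1(X)$, and let $\rho\colon F\to\PSL$ and $D\colon\widetilde X\to\HH^3$ correspond to $(E,s)$. Let $X'$ be an independent extension with finitely many new cells, and $b$ a $4$-chain in $X'$. We may assume that $X'$ is connected. After collapsing a forest that joins the new vertices to $X$, we find a presentation
\[
\pi_1(X')=\langle F,x_1,\ldots,x_k\mid r_1,\ldots,r_l\rangle.
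\]
By independence, the $l\times k$ matrix $B$ of the exponent sums of the $x_j$ in the $r_i$ has rank $l$.

Fix a basis of $F$, and let $y_1,\ldots,y_q$ be the basis elements that occur in the $r_i$. Consider the algebraic map
\[
\Phi\colon\PSL^q\times\PSL^k\to\PSL^l,\qquad \Phi(y,x)=(r_i(y,x))_i.
\]
Let $U$ be the set of all $y$ for which $\Phi(y,x)=1$ has a solution $x$. We have $\Phi(1,1)=1$. At this point the differential of $\Phi$ with respect to $x$ is $B\otimes\mathrm{id}$, which is onto. By the implicit function theorem, $U$ contains a neighbourhood of $1$.

By Chevalley's theorem, $U$ is constructible. Since $\PSL^q$ is irreducible, $U$ contains a non-empty Zariski open set, and so it is dense in the usual topology. Keeping the values of $\rho$ on the other basis elements, we obtain homomorphisms
\[
\rho_n\colon\pi_1(X')\to\PSL
\]
whose restrictions to $F$ converge pointwise to $\rho$.

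Fix a map $\iota\colon\widetilde X\to\widetilde{X'}$ between the universal covers, lifting the inclusion. Choose a lift $\tilde x\in\widetilde X$ of each point $x\in X$. There is a $\rho_n$-equivariant map of sets $D_n\colon\widetilde{X'}\to\HH^3$ with $D_n(\iota(\tilde x))=D(\tilde x)$ for all $x\in X$. Let $\omega_n$ be the associated cocycle on $X'$. Then
\[
|\omega_n(c)|=|\omega_n(c+\partial b)|\leqslant v_3\|c+\partial b\|.
\]
The maps $D_n\circ\iota$ converge pointwise to $D$, and the signed volume is continuous on $(\HH^3)^4$. Thus $\omega_n(c)$ tends to $\omega_{E,s}(c)$, and the result follows.
\end{proof}

Note that $\rho$ itself need not extend to $\pi_1(X')$, and that the $\rho_n$ may diverge on the new generators. This is harmless because the bound $v_3$ does not depend on the representation.

\section{Ribbon cobordisms of $3$-manifolds}\label{sec cobordism}

In this section $M$ is a compact connected oriented irreducible $3$-manifold with empty or toroidal boundary. We write $M$ as a union of disjoint compact \emph{pieces} $P_v$, each Seifert or hyperbolic, and of closed \emph{collars} $T\times[0,1]$ of the tori given by Proposition \ref{prop classical} (3). We triangulate $M$ so that pieces and collars are subcomplexes.

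Let $A\subset M$ be the union of the hyperbolic pieces. Let $\omega$ be the cochain on $A$ that equals $\omega_{P_v}$ on each of them.

\subsection{Calibrated complexes}

\begin{definition}
A CW-complex $Y$ with a cellular map $f\colon Y\to M$ is \emph{calibrated} if
\[
|\omega(f_*c)|\leqslant v_3\,|c|_Y
\]
for every $3$-chain $c$ in $f^{-1}(A)$.
\end{definition}

\begin{lemma}\label{lem calibrated}
A connected complex $Y$ over $M$ is calibrated in each of the following cases:
\begin{enumerate}
\item it has a cellular map over $M$ to a calibrated complex;
\item all its finite connected subcomplexes are calibrated;
\item it has a connected infinite cyclic cover that is calibrated.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two cases follow from Proposition \ref{prop functorial}. In the third case, the chain $\tilde c_n$ of Proposition \ref{prop cutting} projects to $nc$. Hence $n|\omega(f_*c)|\leqslant v_3|\tilde c_n|_{\widetilde Y}$, and the cutting formula concludes.
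\end{proof}

For a subgroup $H$ of $\pi_1(M)$, let $M_H\to M$ be the corresponding cover. The components of the preimages of pieces and collars in a cover will again be called pieces and collars.

\begin{proposition}\label{prop calibrated}
If $H$ is a subgroup of $\pi_1(M)$ that belongs to $\cH$, then $M_H$ is calibrated.
\end{proposition}

\begin{proof}
We check that the conclusion holds for free groups and is preserved by the operations (H2) and (H3).

The case of (H3) is Lemma \ref{lem calibrated} (3). Suppose that $H$ is a directed union of subgroups $H_i$ such that each $M_{H_i}$ is calibrated. A finite connected subcomplex of $M_H$ has a finitely generated fundamental group, so it lifts to some $M_{H_i}$. By Lemma \ref{lem calibrated} (1) and (2), $M_H$ is calibrated.

Now let $H$ be free, and let $Y_0$ be a finite connected subcomplex of $M_H$. Only finitely many collars $C_1,\ldots,C_r$ of $M_H$ meet $Y_0$. Let $Z$ be the union of these collars and of all the pieces that meet $Y_0$ or one of the $C_i$. Then $Z$ is connected and contains $Y_0$, so it is enough to show that $Z$ is calibrated.

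As the tori are incompressible, $M_H$ is a graph of spaces with injective edge groups, and $Z$ corresponds to a connected subgraph. Hence $\pi_1(Z)$ embeds in $H$ and is free. Each $\pi_1(C_i)$ embeds both in $\Z^2$ and in $\pi_1(Z)$, so it is trivial or infinite cyclic. We can therefore find an epimorphism from $\pi_1(Z)$ onto a finitely generated torsion-free nilpotent group that is injective on each $\pi_1(C_i)$. Let $\widehat Z\to Z$ be the corresponding regular cover. It is a composition of finitely many connected infinite cyclic covers. By Lemma \ref{lem calibrated} (3), it is enough to show that $\widehat Z$ is calibrated.

The group $\pi_1(\widehat Z)$ is free, and every collar of $\widehat Z$ is a copy of $\R^2\times[0,1]$. Over each piece of $\widehat Z$ that covers a hyperbolic piece $P_v$, pull back the flat bundle and the section that define $\omega_{P_v}$. Over the other pieces, take the trivial bundle. These bundles are trivial over the ends of the collars, so they extend to a flat bundle $E$ over $\widehat Z$. Extend the section arbitrarily to a section $s$ of $E$. On the preimage of $A$, the cocycle $\omega_{E,s}$ is the pull-back of $\omega$. Thus $\widehat Z$ is calibrated by Proposition \ref{prop free}.
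\end{proof}

\subsection{The volume inequality}

\begin{theorem}\label{thm cobordism}
Let $M$ be a compact connected oriented irreducible $3$-manifold with empty or toroidal boundary, such that $\pi_1(M)\in\cH$. If there is a ribbon cobordism from $M$ to $M'$, then
\[
\vol(M)\leqslant\vol(M').
\]
\end{theorem}

\begin{proof}
Let $W$ be the cobordism and let $\varepsilon>0$. The constants implicit in $O(\varepsilon)$ will depend only on $M$. By Proposition \ref{prop classical}, we can choose:
\begin{itemize}
\item a relative fundamental cycle $z'$ of $M'$, with $\|z'\|\leqslant\|M'\|+\varepsilon$ and $\|\partial z'\|\leqslant\varepsilon$;
\item a relative fundamental cycle $z_v$ of each piece $P_v$, with $\|\partial z_v\|\leqslant\varepsilon$, and with $\|z_v\|\leqslant\varepsilon$ if $P_v$ is Seifert.
\end{itemize}
Let $c$ be the sum of the $z_v$ over the hyperbolic pieces, and $c'$ the sum over the Seifert pieces. By Lemma \ref{lem cusp},
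\begin{equation}\label{eq lower}
\omega(c)\geqslant\vol(M)-O(\varepsilon).
\end{equation}

The boundary of $z'-c-c'$ is supported in the collars of $M$ and in $\partial M\times[0,1]$. In each of these thickened tori it is a cycle of norm at most $2\varepsilon$. This cycle is null-homologous, since the two ends contribute opposite fundamental classes. By Proposition \ref{prop classical} (2), there is a chain $e$ in the thickened tori, with $\|e\|=O(\varepsilon)$, such that $z'-c-c'+e$ is a cycle of $\partial W$.

This cycle has local degree one at the interior points of $M'$ and of the pieces. It thus represents $[\partial W]$, which vanishes in $H_3(W)$. So there is a $4$-chain $b$ in $W$ such that
\[
c+\partial b=z'-c'+e.
\]
By the definition of a ribbon cobordism, $W$ is homotopy equivalent, relative to $M$, to an independent extension of $M$. Pushing the last equality into this extension, we obtain
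\begin{equation}\label{eq upper}
|c|_M\leqslant\|M'\|+O(\varepsilon).
\end{equation}

By Proposition \ref{prop calibrated}, $M$ is calibrated, so $\omega(c)\leqslant v_3|c|_M$. Combining this with \eqref{eq lower} and \eqref{eq upper}, and letting $\varepsilon$ tend to $0$, we get the result.
\end{proof}

\section{Link exteriors}\label{sec links}

We now prove that a link with a regular Seifert surface has its group in $\cH$. We proceed in three steps:
\begin{enumerate}
\item We invert certain matrices over rings of series (Section \ref{sec series}).
\item We deduce that each copy of $N_\Sigma$ in the infinite cyclic cover is acyclic relative to $\Sigma^-$, for suitable coefficients, and we glue these copies together (Section \ref{sec layers}).
\item We apply Theorem \ref{thm cobordism} (Section \ref{sec conclusion}).
\end{enumerate}

\subsection{Malcev--Neumann series}\label{sec series}

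For a group $\Gamma$, let $\Gamma_j$ be the set of elements that have a positive power in the $j$-th term of the lower central series. These subgroups form a central series, the \emph{rational lower central series}. Their intersection is trivial if and only if $\Gamma$ is residually torsion-free nilpotent.

For a right $\Q[\Gamma_j]$-module $V$, we write $V^{\uparrow}=V\otimes_{\Q[\Gamma_j]}\Q[\Gamma]$.

\begin{proposition}\label{prop series}
Let $\Gamma$ be a finitely generated group, and $F$ a subgroup such that $F\cap\bigcap_j\Gamma_j=\{1\}$. Let $J$ be an $m\times m$ matrix over $\Q[F]$ whose augmentation is invertible over $\Q$. Then, for all large enough $j$ and all right $\Q[\Gamma_j]$-modules $V$, right multiplication by $J$ is injective on $(V^{\uparrow})^m$.
\end{proposition}

\begin{proof}
Let $Q_j=\Gamma/\Gamma_j$, which is a finitely generated torsion-free nilpotent group. Order each of the free abelian groups $\Gamma_j/\Gamma_{j+1}$. This gives lexicographic bi-invariant orders on the $Q_j$, for which the projections $Q_{j+1}\to Q_j$ are non-decreasing.

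Let $\cR_j(F)$ be the set of formal sums $\sum_{g\in F}a_gg$, with $a_g\in\Q$, whose support meets each coset of $\Gamma_j$ in a finite set and has a well-ordered image in $Q_j$. By the Malcev--Neumann construction \cite{Ne}, $\cR_j(F)$ is a ring. Moreover, $1-u$ is invertible in this ring whenever the support of $u$ has a strictly positive image in $Q_j$. We have inclusions of rings
\[
\Q[F]\subset\cR_j(F)\subset\cR_{j+1}(F)
\qquad\text{and}\qquad \cR_j(F)\subset\cR_j(\Gamma).
\]
Summing the coefficients over each coset defines a ring homomorphism $p_j$ from $\cR_j(F)$ to the division ring $\Q((Q_j))$ of series with well-ordered support.

Let $x$ be a non-zero element of $\cR_i(F)$. The least coset of $\Gamma_i$ that meets the support of $x$ does so in a finite subset of $F$. By assumption, this subset injects in $Q_j$ for all large $j$. For such $j$, the least coset of $\Gamma_j$ that meets the support contains exactly one element $g$ of the support. Hence $x=a_gg(1-u)$, with $u$ as above. It follows that $x$ is invertible in $\cR_j(F)$ and that $p_j(x)\neq0$. In particular, $\bigcup_j\cR_j(F)$ is a division ring.

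We claim that $p_j(J)$ is invertible over $\Q((Q_j))$ for every $j$. Let $I$ be the augmentation ideal of $\Q[Q_j]$, and let $w$ be a row over $\Q[Q_j]$ such that $w\,p_j(J)=0$. If the entries of $w$ lie in $I^k$, then they lie in $I^{k+1}$, because the augmentation of $J$ is invertible. As $\bigcap_kI^k=0$ by \cite{Je}, we get $w=0$. Now $\Q[Q_j]$ is an Ore domain, so $p_j(J)$ is invertible over its division ring of fractions, which embeds in $\Q((Q_j))$. This proves the claim.

Suppose that $J$ is not invertible over $\bigcup_j\cR_j(F)$. Then $wJ=0$ for some non-zero row $w$ over this division ring. For large $j$ we have $p_j(w)\neq0$ and $p_j(w)p_j(J)=0$, which contradicts the claim. Hence $J$ is invertible over $\cR_j(F)$, and so over $\cR_j(\Gamma)$, for all large $j$.

Finally, $V^{\uparrow}$ is the direct sum of the subspaces $V\otimes g$, where $g$ runs over representatives of the cosets of $\Gamma_j$. It embeds in the space of formal sums of elements of these subspaces with well-ordered support in $Q_j$. This larger space is a right $\cR_j(\Gamma)$-module, so $J$ acts injectively on its $m$-th power.
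\end{proof}

\subsection{Gluing the layers}\label{sec layers}

We will use the rational version of Stallings' theorem \cite{St}: if a homomorphism $F\to\Gamma$ induces an isomorphism on $H_1(\,\cdot\,;\Q)$ and an epimorphism on $H_2(\,\cdot\,;\Q)$, then it induces an embedding $F/F_j\to\Gamma/\Gamma_j$ for every $j$.

\begin{lemma}\label{lem locally free}
Let $H$ be a finitely generated subgroup of a link group. If $H_2(H;V)=0$ for every right $\Q[H]$-module $V$, then $H$ is free.
\end{lemma}

\begin{proof}
The group $H$ is torsion-free, and it is finitely presented by Scott's theorem \cite{Sc}. Its augmentation ideal $I\subset\Q[H]$ is thus a finitely presented module. It is flat, since $\mathrm{Tor}_1^{\Q[H]}(V,I)=H_2(H;V)=0$ for all $V$. Hence it is projective, and $H$ has rational cohomological dimension at most one. By Dunwoody's theorem \cite{Du}, $H$ acts on a tree with finite stabilisers. Being torsion-free, it is free.
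\end{proof}

\begin{proposition}\label{prop link group}
If a link $L$ has a regular Seifert surface, then $G_L\in\cH$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the surface and $N=N_\Sigma$. By Alexander duality, $H_2(N;\Q)=0$. As the Seifert matrix has non-zero determinant, both inclusions $\Sigma^\pm\to N$ are rational homology equivalences. They are $\pi_1$-injective by Stallings' theorem, since $\pi_1(\Sigma)$ is free.

The infinite cyclic cover of $M_L$ dual to $\Sigma$ is a union of copies $N_k$ of $N$, for $k\in\Z$, in which $\Sigma_k^+$ is glued to $\Sigma_{k+1}^-$. By van Kampen's theorem, its fundamental group is the directed union of the fundamental groups of the finite unions of consecutive copies. In view of (H2) and (H3), it is enough to prove that
\[
\Gamma=\pi_1(X)\in\cH,\qquad\text{where } X=N_1\cup\ldots\cup N_n.
\]

By the Mayer--Vietoris sequence, each inclusion $N_k\to X$ is a rational homology equivalence. In particular $H_2(X;\Q)=0$, and so $H_2(\Gamma;\Q)=0$. Let $F^{(k)}\subset\Gamma$ be the image of $\pi_1(N_k)$, for some choice of base path. This group is residually torsion-free nilpotent, so Stallings' theorem gives
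\[
F^{(k)}\cap\bigcap_j\Gamma_j=\{1\}.
\]

The manifold $N_k$ is obtained from $\Sigma_k^-\times[0,1]$ by attaching $1$-handles and $2$-handles, and $H_*(N_k,\Sigma_k^-;\Q)=0$. The chain complex of the universal cover of $N_k$, relative to the preimage of $\Sigma_k^-$, is therefore given by a single square matrix $J_k$ over $\Z[F^{(k)}]$, from degree $2$ to degree $1$. The augmentation of $J_k$ is invertible over $\Q$. By Proposition \ref{prop series}, there is an integer $j$ such that
\[
H_2(N_k,\Sigma_k^-;V^{\uparrow})=0
\]
for all $k=1,\ldots,n$ and all right $\Q[\Gamma_j]$-modules $V$.

We now glue the layers one at a time. Set $X_0=\Sigma_1^-$ and $X_k=N_1\cup\ldots\cup N_k$. The surface $X_0$ retracts on a graph, so $H_2(X_0;V^{\uparrow})=0$. By excision, we have exact sequences
\[
H_2(X_{k-1};V^{\uparrow})\longrightarrow H_2(X_k;V^{\uparrow})\longrightarrow H_2(N_k,\Sigma_k^-;V^{\uparrow})=0.
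\]
By induction, $H_2(X;V^{\uparrow})=0$. This group maps onto $H_2(\Gamma;V^{\uparrow})$, which is isomorphic to $H_2(\Gamma_j;V)$ by Shapiro's lemma. Thus $H_2(\Gamma_j;V)=0$ for every $V$.

By Shapiro's lemma again, every subgroup of $\Gamma_j$ has the same property. Lemma \ref{lem locally free} then shows that $\Gamma_j$ is locally free. Since $\Gamma/\Gamma_j$ is a finitely generated torsion-free nilpotent group, $\Gamma$ belongs to $\cH$.
\end{proof}

\begin{remark}
We did not assume that $\Gamma$ is residually nilpotent. Only the layers need to have this property, because each matrix $J_k$ involves a single layer.
\end{remark}

\subsection{Ribbon concordances}\label{sec conclusion}

We can now prove the Main Theorem.

\begin{theorem}\label{thm main}
Let $L_0$ be a link with a regular Seifert surface, for instance a fibered link or a link with a connected alternating, positive or homogeneous diagram. If $L_0\leqslant L_1$, then
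\[
\vol(M_{L_0})\leqslant\vol(M_{L_1}).
\]
If moreover $L_0$ is a knot, then $T^{(2)}(M_{L_0})\leqslant T^{(2)}(M_{L_1})$.
\end{theorem}

\begin{proof}
The listed links have regular Seifert surfaces by Example \ref{ex regular}. The Alexander polynomial of $L_0$ is non-zero, since its value at $0$ is, up to normalisation, the determinant of the Seifert matrix. Hence $L_0$ is non-split and $M_{L_0}$ is irreducible. By Proposition \ref{prop link group}, $G_{L_0}\in\cH$. The exterior of the concordance is a ribbon cobordism from $M_{L_0}$ to $M_{L_1}$, so Theorem \ref{thm cobordism} applies. The last assertion follows from \eqref{eq LS}.
\end{proof}

As an application, the simplicial volume is superadditive under band sums of these knots.

\begin{corollary}
Let $K$ and $K'$ be two knots, each of which is fibered or homogeneous. Every band sum $K''$ of the split link $K\sqcup K'$ satisfies
\[
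\vol(M_{K''})\geqslant\vol(M_K)+\vol(M_{K'}).
\]
\end{corollary}

\begin{proof}
By a theorem of Miyazaki \cite{Mi}, $K\sharp K'\leqslant K''$. Consider the boundary connected sum of the surfaces given by Example \ref{ex regular}. Its complement has a free fundamental group, and its Seifert matrix is the block sum of two matrices with non-zero determinant. It is thus a regular Seifert surface of $K\sharp K'$. The result follows from Theorem \ref{thm main} and the additivity of the simplicial volume under connected sums of knots \cite{So}.
\end{proof}

\begin{remark}\label{rem limit}
Every hyperbolic knot exterior has a finite cover that is fibered, but this does not suffice to extend our proof to all knots. The cutting formula uses the fact that independence passes to infinite cyclic covers, and this can fail for finite covers. For instance, $1-g+g^2$ has augmentation $1$, yet it is a zero divisor in the group ring of the cyclic group of order $6$ generated by $g$.
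\end{remark}

The proof of Theorem \ref{thm cobordism} uses the hypothesis on $\pi_1(M)$ only to show that $M$ is calibrated. A positive answer to the following question would therefore settle the remaining cases of Gordon's question.

\begin{question}
Is every knot exterior calibrated?
\end{question}

\end{document}
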